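\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\foc}{\operatorname{foc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

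\title{Counting characters in $2$-blocks\\ with minimal nonabelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale proved the conjectures of Brauer and Olsson for the $2$-blocks with minimal nonabelian defect groups. For one infinite family of these groups he also found the block invariants and verified the conjectures of Alperin and Dade. We give a short proof of these results. The linear characters of the defect group modulo the focal subgroup permute the irreducible characters of the block. Summed over the orbits, a single orthogonality relation becomes $4=1+1+2$, and this yields $k(B)$, $k_i(B)$, $l(B)$ and the Cartan matrix. The proof uses no induction, no results on tame or metacyclic blocks, and no classification of simple groups.
\end{abstract}

\textbf{Keywords:} minimal nonabelian defect groups, focal subgroup, Brauer's $k(B)$-conjecture, Olsson's conjecture, Alperin's weight conjecture, Dade's conjecture.

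\tableofcontents

\section{Introduction}

Let $G$ be a finite group, and let $(K,R,F)$ be a $2$-modular system such that $K$ is large enough for $G$ and $F$ is algebraically closed. Consider a block $B$ of $RG$ with defect group $D$. We write $k(B)$ and $l(B)$ for the numbers of its irreducible ordinary and Brauer characters. Among the ordinary ones, $k_i(B)$ have height $i$ and $k^i(B)$ have defect $i$. The height of $\chi$ is $h(\chi)$. Two integral $l\times l$ matrices $C$ and $C'$ are \emph{equivalent} if $C'=U^{\mathrm T}CU$ for some $U\in\GL(l,\mathbb Z)$.

A nonabelian group is \emph{minimal nonabelian} if all its proper subgroups are abelian. By Rédei \cite{Redei}, a $2$-group of this kind is metacyclic or is one of the groups
\[D(r,s):=\langle x,y\mid x^{2^r}=y^{2^s}=[x,y]^2=[x,[x,y]]=[y,[x,y]]=1\rangle\qquad(r\ge s\ge1)\]
of order $2^{r+s+1}$. We need this list only to name the groups. Our aim is the following theorem of Sambale \cite{S1}.

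\begin{Theorem}\label{main}
Let $B$ be a $2$-block with minimal nonabelian defect group $D$.
\begin{enumerate}[(i)]
\item We have $k(B)\le|D|$ (Brauer's $k(B)$-conjecture) and $k_0(B)\le|D:D'|$ (Olsson's conjecture).
\item If $D\cong D(r,1)$ with $r\ge2$ and $B$ is not nilpotent, then
\[k(B)=5\cdot2^{r-1},\qquad k_0(B)=2^{r+1},\qquad k_1(B)=2^{r-1},\qquad l(B)=2,\]
and the Cartan matrix of $B$ is equivalent to $2^{r-1}\bigl(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\bigr)$.
\item If $D\cong D(r,1)$ with $r\ge2$, then $B$ satisfies Dade's ordinary conjecture and Alperin's weight conjecture.
\end{enumerate}
\end{Theorem}

The proof in \cite{S1} (see also \cite[Chapter 12]{Sbook}) quotes the metacyclic case, lists all subsections, and obtains (ii) by induction on $r$ from the theory of dihedral blocks. For the Cartan matrix it also uses lower defect groups, Erdmann's tables and binary quadratic forms. Dade's conjecture is verified there by comparing chains in $G$ with chains in a local subgroup. The supplementary results of \cite{S1} on Galois conjugacy, the gluing problem and the case $r=s$ are not considered here.

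Later, the case $r=s$ was settled in \cite{EKS} using the classification of finite simple groups, isotypies were constructed in \cite{S3}, and the $k(B)$-conjecture for minimal nonabelian defect groups was extended to all primes in \cite{S4}. The blocks in (ii) have a Klein four hyperfocal subgroup. Such blocks are treated in \cite{HZ} through lower defect groups and the dihedral case, and in \cite{HZZ} through hyperfocal subalgebras. A general proof of the blockwise weight conjecture has been announced in \cite{OpenAI}. None of these theorems is used below.

Our main tool is the $*$-construction of Broué and Puig \cite{BPstar}, in the form which Robinson \cite{Rfocal} used to show that $|D:\foc(B)|$ divides $k_0(B)$. The closest earlier arguments known to us are Sambale's. In \cite{S4} he exploits, for abelian defect groups, both the repeated rows which this construction produces in the decomposition matrix and the column belonging to an involution. In \cite{S3} he applies the construction to the blocks in (ii), with their invariants already at hand. Here we use it to \emph{find} the invariants (Proposition~\ref{key}). The same count applies to the local blocks in Dade's conjecture. Each of them has as many characters of each defect as its defect group, and the alternating sum then cancels by the usual pairing of chains of Knörr and Robinson \cite{KR}. For (i) we keep the idea of \cite{S1,R92} to look for subsections with only one Brauer character, but we find them without going through Rédei's list.

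\section{Fusion systems}

In this section $D$ is any minimal nonabelian $2$-group and $Z:=\Z(D)$. We use two elementary facts on automorphisms. Those which act trivially on the Frattini quotient of a $2$-group form a $2$-group. If a group $I$ of odd order acts on an abelian $2$-group $P$, then $P=[P,I]\times\C_P(I)$.

\begin{Lemma}\label{group}\hfill
\begin{enumerate}[(i)]
\item $Z=\Phi(D)$ has index $4$, and $D'=\langle z\rangle$ has order $2$. Each $v\in D\setminus Z$ lies in exactly one maximal subgroup, namely $\C_D(v)$.
\item The stabilizer in $\Aut(D)$ of a maximal subgroup is a $2$-group.
\item A nontrivial automorphism of $D$ of odd order fixes no element of $D\setminus D'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Two noncommuting elements $x,y$ generate $D$, so $D/\Phi(D)\cong C_2^2$. The maximal subgroups are abelian and generate $D$. Hence $\Phi(D)\le Z$, with equality because $D/Z$ is not cyclic. The commutator $z:=[x,y]$ is central, generates $D'$, and satisfies $z^2=[x^2,y]=1$. This gives (i).

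A nontrivial automorphism $\alpha$ of odd order induces an automorphism of order $3$ on $D/\Phi(D)$. It therefore permutes the three maximal subgroups cyclically, which gives (ii). Moreover, $[D/D',\alpha]$ maps onto $D/\Phi(D)$ and so equals $D/D'$. Thus $\C_{D/D'}(\alpha)=1$.
\end{proof}

Let $\cF$ be a fusion system on $D$. All fusion systems are saturated, and \cite{AKO} is our reference for them. The \emph{focal subgroup} $\foc(\cF)$ is generated by the elements $u^{-1}\phi(u)$, where $\phi$ is a morphism of $\cF$ defined on $u$. The \emph{center} $\Z(\cF)$ consists of those $c\in Z$ for which every morphism $P\to D$ of $\cF$ extends to a morphism $P\langle c\rangle\to D$ of $\cF$ fixing $c$.

The $\cF$-centric subgroups are $D$ and its maximal subgroups. For a maximal subgroup $M$, the group $\Aut_D(M)=\langle t\rangle$ has order $2$ and is a Sylow subgroup of $\Aut_\cF(M)$. We have
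\[[M,t]=\langle z\rangle,\qquad\C_M(t)=Z.\]
Call $M$ \emph{essential} if $\langle t\rangle$ is not normal in $\Aut_\cF(M)$; this agrees with the usual notion. If $M$ is not essential, then every element of $\Aut_\cF(M)$ extends to $D$ by the extension axiom, and Lemma~\ref{group}(ii) gives $\Aut_\cF(M)=\langle t\rangle$. By Alperin's fusion theorem, every morphism of $\cF$ is a composite of restrictions of $\cF$-automorphisms of $D$ and of essential subgroups. In particular, $\cF$ is nilpotent if there is no essential subgroup and $\Aut_\cF(D)$ is a $2$-group.

\begin{Lemma}\label{ess}
Suppose that $M$ is essential.
\begin{enumerate}[(i)]
\item $M=V\times W$, where $V$ is a Klein four-group containing $z$, and $W\le Z$ is cyclic. Some $\alpha\in\Aut_\cF(M)$ permutes the three involutions of $V$ cyclically.
\item $\Aut(D)$ is a $2$-group, and some maximal subgroup of $D$ is not essential.
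\item If $|D|\ge16$, then $M$ is the only essential subgroup, $\Aut_\cF(M)\cong S_3$, $\foc(\cF)=V$ and $1\ne W\le\Z(\cF)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a conjugate $t'\ne t$ of $t$ in $\Aut_\cF(M)$. Since $4$ does not divide $|\Aut_\cF(M)|$, the element $\alpha:=tt'\ne1$ has odd order. So $M=V\times W$ with $V:=[M,\alpha]$ and $W:=\C_M(\alpha)$. As $\alpha$ acts nontrivially on $V$, we have $|M:W|=|V|\ge4$. On the other hand,
\[V\le[M,t][M,t']\qquad\text{and}\qquad W\ge\C_M(t)\cap\C_M(t'),\]
where the groups on the right have order at most $4$ and index at most $4$, respectively. Both inclusions are therefore equalities. It follows that $V\cong C_2^2$, that $\alpha$ has order $3$, and that $z\in V$ and $W\le Z$. Now $V\unlhd D$, and $\Phi(D/V)=ZV/V=M/V$ has index $2$. Hence $D/V$ is cyclic, and so is $W\cong M/V$. This proves (i).

A maximal subgroup $N\ne M$ does not contain $V$, because $D/V$ is cyclic. Thus $N/\langle z\rangle\cong D/V$, and $N$ has rank at most $2$. If $|D|\ge16$, then $W\ne1$, so every essential subgroup has rank $3$. In this case $M$ is characteristic and is the only essential subgroup. If $|D|=8$, then $D\cong D_8$, and its cyclic maximal subgroup is characteristic and not essential. Now (ii) follows from Lemma~\ref{group}(ii).

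Let $|D|\ge16$. The group $\Aut_\cF(M)$ has no nontrivial normal $2$-subgroup, so it embeds in $\Aut(M/\Phi(M))\cong\GL(3,2)$. Its order is divisible by $6$ but not by $4$, and hence is $6$ or $42$. The simple group $\GL(3,2)$ has no subgroup of index $4$. Therefore $\Aut_\cF(M)=\langle t,t'\rangle\cong S_3$. By (ii), $\Aut_\cF(D)=\Inn(D)$. So $\cF$ is generated by $\Inn(D)$, $t$ and $t'$. These automorphisms fix $W$ pointwise, and $\foc(\cF)=D'[M,t][M,t']=V$.
\end{proof}

\begin{Lemma}\label{nil}\hfill
\begin{enumerate}[(i)]
\item There is a fully $\cF$-centralized element $v\in D\setminus Z$ such that $\C_\cF(v)$ is nilpotent.
\item If $\Aut(D)$ is a $2$-group, then $\C_\cF(z)$ is nilpotent.
\item If $D\not\cong Q_8$, then $\C_\cF(u)$ is nilpotent for some $u\in Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By Lemma~\ref{ess}(ii) there is a maximal subgroup $N$ which is not essential. Let $v\in N\setminus Z$. No image of $v$ under $\Aut_\cF(D)$ lies in an essential subgroup. By Alperin's fusion theorem these images are all the $\cF$-conjugates of $v$, so $v$ is fully centralized. The fusion system $\C_\cF(v)$ on the abelian group $N$ is nilpotent, because $\Aut_\cF(N)$ is a $2$-group.

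(ii) By Lemma~\ref{ess}(i), a fusion system on $D$ with an essential subgroup contains a morphism which moves $z$. So $\C_\cF(z)$ has no essential subgroup and is nilpotent.

(iii) By (ii) we may assume that $\Aut(D)$ is not a $2$-group. Then $D\not\cong D_8$, so $|D|\ge16$ and we can choose $u\in Z\setminus D'$. The system $\C_\cF(u)$ has no essential subgroup by Lemma~\ref{ess}(ii), and its automorphisms of $D$ form a $2$-group by Lemma~\ref{group}(iii).
\end{proof}

\section{The $B$-subsections}

\subsection{Generalized decomposition numbers}

For the moment the defect group $D$ of $B$ is arbitrary. Fix a maximal $B$-subpair $(D,b_D)$ with fusion system $\cF$, and put $\foc(B):=\foc(\cF)$. For $P\le D$ let $(P,b_P)$ be the subpair contained in $(D,b_D)$. For $u\in D$ put $b_u:=b_{\langle u\rangle}$, and let $C_u$ be the Cartan matrix of $b_u$. The matrix of generalized decomposition numbers is
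\[Q_u:=\bigl(d^u_{\chi\phi}:\chi\in\Irr(B),\ \phi\in\IBr(b_u)\bigr),\]
and $d^u_\chi$ denotes its row belonging to $\chi$. Let $\cT$ be a set of fully centralized representatives for the $\cF$-conjugacy classes of elements of $D$. We use the following general results, for which see also \cite[Chapter 1]{Sbook}.

\begin{enumerate}[(B1)]
\item For $u\in\cT$ the block $b_u$ has defect group $\C_D(u)$ and fusion system $\C_\cF(u)$ \cite[Theorem IV.3.19]{AKO}. It dominates a block of $\C_G(u)/\langle u\rangle$ with defect group $\C_D(u)/\langle u\rangle$ and Cartan matrix $|\langle u\rangle|^{-1}C_u$ \cite[Theorem 5.8.11]{NT}.

\item The entries of $Q_u$ lie in $\mathbb Z[\zeta]$, where $\zeta$ is a root of unity of order $|\langle u\rangle|$. The $Q_u$ with $u\in\cT$ together form an invertible square matrix, and $Q_u^{\mathrm T}\overline{Q_v}$ equals $C_u$ for $u=v$ and $0$ for distinct $u,v\in\cT$. The rows of the ordinary decomposition matrix $Q_1$ generate $\mathbb Z^{l(B)}$. If $l(B)=1$, then $C_1=(|D|)$. See \cite[Chapters 3 and 5]{NT}.

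\item We have $d^u_\chi\ne0$ whenever $h(\chi)=0$ or $u\in\Z(D)$. If $u\in\Z(D)$ is an involution with $l(b_u)=1$, then the integer $d^u_\chi$ is an odd multiple of $2^{h(\chi)}$. These are Brauer's results on contributions \cite{Brauer}; see \cite[Proposition 1.36]{Sbook}.

\item The group $A:=\Irr(D/\foc(B))$ of linear characters acts on $\Irr(B)$ by $\chi\mapsto\lambda*\chi$, where
\[d^u_{\lambda*\chi}=\lambda(u)\,d^u_\chi\qquad\text{for all }u\in D.\]
This is the $*$-construction \cite{BPstar,Rfocal}; the formula is stated in this form in \cite[Section 4]{S4}. The case $u=1$ shows that heights are preserved.

\item If $B$ is nilpotent, then $l(B)=1$ and $k^i(B)=k^i(D)$ for all $i$ \cite{BPnil}. Here $k^i(D)$ counts the irreducible characters of $D$ of defect $i$.
\end{enumerate}

The first lemma is classical (compare \cite{R92}).

\begin{Lemma}\label{bound}
Let $u\in D$ be fully centralized with $l(b_u)=1$. Then $k_0(B)\le|\C_D(u)|$. If $u\in\Z(D)$, then $k(B)\le|D|$.
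\end{Lemma}
\begin{proof}
By (B1) and (B2), $\sum_\chi|d^u_\chi|^2=|\C_D(u)|$. Average this equation over the Galois group of $\mathbb Q(\zeta)$. The conjugates of a nonzero term are positive, and their product is an integer. So their mean is at least $1$. Hence at most $|\C_D(u)|$ terms are nonzero, and (B3) gives both claims.
\end{proof}

\subsection{Focal subgroups of order $4$}

\begin{Proposition}\label{key}
Suppose that $V:=\foc(B)$ is a Klein four-group whose involutions are $\cF$-conjugate, and that $l(b_z)=1$ for an involution $z\in V\cap\Z(D)$. Put $n:=|D|/4$.
\begin{enumerate}[(i)]
\item If $D$ is abelian, then $k(B)=k_0(B)=4n$ and $l(B)=3$. The Cartan matrix of $B$ is equivalent to $n(1+\delta_{ij})_{i,j=1}^3$.
\item If $|D:\Z(D)V|=2$ and $k_0(B)\le2n$, then $k(B)=5n/2$, $k_0(B)=2n$, $k_1(B)=n/2$ and $l(B)=2$. The Cartan matrix of $B$ is equivalent to $\frac n2\bigl(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\bigr)$.
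\end{enumerate}
\end{Proposition}
\begin{proof}
The group $A=\Irr(D/V)$ has order $n$. Let $\chi_1,\ldots,\chi_m$ represent its orbits on $\Irr(B)$, in order of increasing height, so that $h(\chi_1)=0$. Let $A_j$ be the stabilizer of $\chi_j$. By (B4), an element of $A_j$ takes the value $1$ on every $u$ with $d^u_{\chi_j}\ne0$. So (B3) gives
\[A_j\le\Irr(D/\Z(D)V),\qquad\text{and}\qquad A_j=1\ \text{ if }h(\chi_j)=0.\]
Since $z\in V$, the integer $d^z_\chi$ is constant on each orbit. Its value $d_j$ on the orbit of $\chi_j$ is an odd multiple of $2^{h(\chi_j)}$. Dividing $\sum_\chi(d^z_\chi)^2=|D|$ by $n$, we obtain
\begin{equation}\label{four}
4=\sum_{j=1}^m\frac{d_j^2}{|A_j|}.
\end{equation}
All terms are positive. An orbit of height $0$ contributes an odd square, which must be $1$.

In case (i) every $A_j$ is trivial. All terms are squares and the first is $1$, so \eqref{four} reads $4=1+1+1+1$. Thus there are four orbits, each of length $n$ and height $0$.

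In case (ii) we have $|A_j|\le2$, so the orbits of positive height contribute even integers. There are at most two orbits of height $0$, because $k_0(B)\le2n$. So \eqref{four} reads $4=1+1+2$. The last term forces $d_3=\pm2$ and $|A_3|=2$. Thus there are two orbits of length $n$ and height $0$, and one of length $n/2$ and height $1$. This determines $k(B)$ and all $k_i(B)$ in both cases.

To find $l(B)$, we choose $\cT$ with $z\in\cT$. The columns of the $Q_u$ with $u\in\cT$ form a basis of the space of functions $\Irr(B)\to K$. By (B4), $\lambda\in A$ multiplies each column of $Q_u$ by $\lambda(u)$. The $A$-invariant functions are therefore spanned by the columns with $u\in\cT\cap V=\{1,z\}$. They form a space of dimension $m$, so
\[m=l(B)+l(b_z)=l(B)+1.\]

Finally, the row $q_j:=d^1_{\chi_j}$ of $Q_1$ is repeated along the orbit of $\chi_j$. In both cases $|A:A_j|\,d_j=\pm n$ for all $j$. So the relation $Q_1^{\mathrm T}Q_z=0$ says that $\pm q_1\pm\ldots\pm q_m=0$ for suitable signs. Since the $q_j$ generate $\mathbb Z^{m-1}$, the rows $q_1,\ldots,q_{m-1}$ form a basis of this lattice. After a change of basis they are the unit vectors up to sign, and $q_m=(1,\ldots,1)$. Hence the Cartan matrix $\sum_j|A:A_j|\,q_j^{\mathrm T}q_j$ is equivalent to $\bigl(n\delta_{ij}+|A:A_m|\bigr)_{i,j=1}^{m-1}$, as claimed.
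\end{proof}

The following consequence is known (see \cite[Section 4]{S4}).

\begin{Corollary}\label{abelian}
If $D$ is abelian, $B$ is not nilpotent and $|\foc(B)|\le4$, then the conclusions of Proposition~\ref{key}(i) hold.
\end{Corollary}
\begin{proof}
Here $\cF$ is generated by the group $I:=\Aut_\cF(D)\ne1$ of odd order. This group acts faithfully on $\foc(B)=[D,I]$. So $\foc(B)\cong C_2^2$, and $I$ permutes its involutions regularly. If $z$ is one of them, then $\C_I(z)=1$, so $b_z$ is nilpotent. Thus Proposition~\ref{key}(i) applies.
\end{proof}

\subsection{The conjectures of Brauer and Olsson}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{nil}(i), (B1) and (B5), there is a fully centralized $v\in D\setminus\Z(D)$ with $l(b_v)=1$. Lemma~\ref{bound} gives
\[k_0(B)\le|\C_D(v)|=|D|/2=|D:D'|.\]
In the same way, Lemma~\ref{nil}(iii) gives $k(B)\le|D|$, unless $D\cong Q_8$ and $l(b_z)>1$.

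In the remaining case, $b_z$ dominates a nonnilpotent block with defect group $C_2^2$. By Corollary~\ref{abelian} and (B1), $C_z$ is equivalent to $2(1+\delta_{ij})_{i,j=1}^3$. After a change of basis, the rows of $Q_z$ are thus $k(B)$ nonzero integral vectors $(x_1,x_2,x_3)$ with $\sum x_ix_j=2(1+\delta_{ij})$, the sum being taken over all rows. Following \cite{KW}, we evaluate the positive definite integral form $x_1^2+x_2^2+x_3^2-x_1x_2-x_2x_3$ on these rows. Each row contributes at least $1$, so $k(B)\le3\cdot4-2\cdot2=8$.
\end{proof}

\section{The case $r>s=1$}

From now on $D=D(r,1)$ with $r\ge2$. Then $|D|=2^{r+2}$ and $D/D'\cong C_{2^r}\times C_2$. This quotient has exactly one noncyclic maximal subgroup, so $\Aut(D)$ is a $2$-group by Lemma~\ref{group}(ii). Hence either $\cF$ is nilpotent, or there is an essential subgroup $M=V\times W$ as in Lemma~\ref{ess}. In both cases
\begin{equation}\label{local}
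|\foc(\cF)|\le4\qquad\text{and}\qquad\Z(\cF)\ne1.
\end{equation}

\subsection{The numbers $k(B)$, $k_i(B)$, $l(B)$ and the Cartan matrix}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{ess}, $\foc(B)=V$ is a Klein four-group with $\cF$-conjugate involutions, and $\Z(D)V=M$ has index $2$ in $D$. Lemma~\ref{nil}(ii) gives $l(b_z)=1$, and Theorem~\ref{main}(i) gives $k_0(B)\le|D|/2$. Now apply Proposition~\ref{key}(ii) with $n=2^r$.
\end{proof}

\begin{Corollary}\label{sub}
Let $b$ be a block of any finite group whose defect group $S$ is a subgroup of $D$ and whose fusion system is contained in $\cF$. Then $k^i(b)=k^i(S)$ for all $i$.
\end{Corollary}
\begin{proof}
By (B5) we may assume that $b$ is not nilpotent. If $S<D$, then $S$ is abelian, and $|\foc(b)|\le4$ by \eqref{local}. So $k(b)=k_0(b)=|S|$ by Corollary~\ref{abelian}. If $S=D$, then Theorem~\ref{main}(ii) applies to $b$. The group $D$ has an abelian subgroup of index $2$, so $\Irr(D)$ consists of $2^{r+1}$ linear characters and $2^{r-1}$ characters of degree $2$. These numbers are $k_0(b)$ and $k_1(b)$.
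\end{proof}

\subsection{Dade's conjecture}

A \emph{chain} of length $|\sigma|=n\ge0$ is a sequence $\sigma\colon1=P_0<P_1<\ldots<P_n$ of elementary abelian $2$-subgroups of $G$. For $\operatorname{O}_2(G)=1$, Dade's ordinary conjecture \cite{Dade} for $B$ is the assertion that
\begin{equation}\label{dade}
\sum_\sigma(-1)^{|\sigma|}\sum_{\substack{b\in\Bl(R\N_G(\sigma))\\b^G=B}}k^i(b)=0\qquad\text{for all }i,
\end{equation}
where $\sigma$ runs through the chains up to conjugation in $G$.

We recall the standard passage from this sum to the fusion system, which is valid for every block (see \cite{KR,KL}). A block $b$ in the inner sum covers one $\N_G(\sigma)$-orbit of blocks $e$ of $\C_G(P_n)$. This gives a bijection between the blocks $b$ and the $\N_G(\sigma)$-orbits of $B$-subpairs $(P_n,e)$. The idempotent of $e$ is also a block idempotent of the stabilizer of $e$ in $\N_G(\sigma)$, and by the Fong--Reynolds theorem this block has the same numbers $k^i$ as $b$. Up to conjugation we have $(P_n,e)\le(D,b_D)$. The $G$-classes of pairs $(\sigma,b)$ therefore correspond to the $\cF$-classes of chains in $D$.

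For a chain $\sigma$ in $D$, let $B_\sigma$ be $b_{P_n}$, regarded as a block of $\N_G(\sigma)\cap\N_G(P_n,b_{P_n})$. If $|\N_D(\sigma)|$ is maximal within the $\cF$-class of $\sigma$, then $B_\sigma$ has defect group $\N_D(\sigma)$, and its fusion system is the subsystem $\N_\cF(\sigma)$ of $\cF$ (see \cite[Theorem IV.3.19]{AKO} and \cite{KL}). So the left side of \eqref{dade} equals $\sum_\sigma(-1)^{|\sigma|}k^i(B_\sigma)$, taken over representatives of this kind.

\begin{Theorem}\label{thmdade}
The block $B$ satisfies Dade's ordinary conjecture.
\end{Theorem}
\begin{proof}
By Corollary~\ref{sub}, the left side of \eqref{dade} equals
\begin{equation}\label{sum}
\sum_\sigma(-1)^{|\sigma|}k^i(\N_D(\sigma)),
\end{equation}
where $\sigma$ runs through representatives of the $\cF$-classes of chains in $D$, each chosen with $|\N_D(\sigma)|$ maximal.

By \eqref{local} there is an involution $c\in\Z(\cF)$. Given a chain $\sigma$ in $D$, let $P_j$ be its last member which does not contain $c$. If $P_j\langle c\rangle$ belongs to $\sigma$, remove it. Otherwise insert it directly after $P_j$. The result is a chain $\sigma'$ with $|\sigma'|=|\sigma|\pm1$ and $\sigma''=\sigma$.

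Since $c\in\Z(\cF)$, the map $\sigma\mapsto\sigma'$ respects $\cF$-conjugacy. Since $c\in\Z(D)$, we have $\N_D(\sigma')=\N_D(\sigma)$ for every $\sigma$. In particular, $|\N_D(\sigma)|$ is maximal within its class exactly when $|\N_D(\sigma')|$ is. Hence the terms of \eqref{sum} cancel in pairs.
\end{proof}

\subsection{Alperin's weight conjecture}

The conjecture states that $B$ has $l(B)$ conjugacy classes of weights. For every block, the number of these classes is
\[\sum_Sz\bigl(F_{\gamma_S}\Out_\cF(S)\bigr)\]
by \cite[Proposition 5.4]{Kessar}. Here $S$ runs through the $\cF$-centric subgroups up to $\cF$-conjugacy, $\gamma_S\in\operatorname{H}^2(\Out_\cF(S),F^\times)$ is the Külshammer--Puig class, and $z(\cdot)$ is the number of simple projective modules of the twisted group algebra, up to isomorphism.

\begin{Theorem}\label{thmawc}
The block $B$ satisfies Alperin's weight conjecture.
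\end{Theorem}
\begin{proof}
The group $\Out_\cF(S)$ is trivial for $S=D$, is $S_3$ for an essential subgroup $S$, and is $C_2$ for every other maximal subgroup $S$. These groups have trivial Schur multiplier, so all $\gamma_S$ vanish. The algebras $F$, $FS_3$ and $FC_2$ have $1$, $1$ and $0$ simple projective modules, respectively. By Lemma~\ref{ess}(iii) there is thus one class of weights if $B$ is nilpotent, and there are two otherwise. This is $l(B)$, by (B5) and Theorem~\ref{main}(ii).
\end{proof}

Theorems~\ref{thmdade} and \ref{thmawc} give Theorem~\ref{main}(iii), and the proof is complete.

\end{document}
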